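\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of generation in plumbings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abouzaid and Smith showed that a closed exact Lagrangian in a plumbing of two cotangent bundles is a twisted complex of cotangent fibres. If its Maslov class vanishes and the cores have dimension at least $3$, it is also a twisted complex of local systems on the cores. We deduce both statements from one action filtration, obtained by expanding a Lagrangian with the Liouville flow. The proof assumes no generation theorem and no surgery triangle, and does not compute the wrapped Floer cohomology of the fibres.
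\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}

The theorem of Abouzaid and Smith \cite[Theorem 1.1]{AS} reduces questions about exact Lagrangians in a plumbing to questions about twisted complexes. It has two halves, generation by fibres and generation by cores, and these have been approached in several ways.
\begin{itemize}
\item In \cite{AS}, the first half uses a Lefschetz fibration, Seidel's double cover, the Dehn twist triangle and the Viterbo restriction functor. The second half uses index estimates for Reeb chords, neck stretching and Morse theory on based loop spaces.
\item The first half is now a case of generation by cocores. Chantraine, Dimitroglou Rizell, Ghiggini and Golovko \cite{CDGG} prove this with immersed Floer theory and a surgery formula. Ganatra, Pardon and Shende \cite{GPS2} use a K\"unneth embedding and an exact triangle for wrapping through a stop.
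\item Karabas and Lee \cite{KL} compute the wrapped category of a plumbing by sectorial descent; see also \cite{EL} for an approach by Legendrian surgery. From that computation, Jeong, Karabas and Lee \cite{JKL} recover and extend the second half.
\end{itemize}
These proofs of the second half begin by showing that the wrapped Floer algebra of the fibres is non-positively graded, and by identifying its part of degree zero. This note avoids that step. We give a direct proof of the first half, and obtain the second by applying it to a small perturbation of a core. The Floer theory we need is the construction of the wrapped category, recalled in Section \ref{sec:foundations}, together with Stokes' theorem for holomorphic polygons.

\medskip
\noindent\textbf{\emph{Convention.}} Fix a field $k$. A \emph{brane} is a connected, properly embedded exact Lagrangian, conical at infinity, with a local system of finite rank. If $\operatorname{char}k\neq2$, it also has an orientation and a $Spin$ structure relative to a fixed background class; in a plumbing, this class is one for which the cores are branes. Section \ref{sec:fibres} holds with or without $\bZ$-gradings. We define the wrapped category $\cW(M)$ by localisation, as in \cite{GPS1}. The Fukaya category $\cF(M)$ is its full subcategory of closed branes, and $HW^*$ denotes morphisms in $H^*\Tw\cW(M)$. Generation never involves passing to summands.

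\subsection{Results}

Let $Q_0$ and $Q_1$ be closed connected manifolds of dimension $n\geq1$, and let $M=T^*Q_0\#T^*Q_1$ be the plumbing of their cotangent bundles at a point. Choose a cotangent fibre $T_i$ of $Q_i$ outside the plumbing region. Gradings refer to the trivialisation of the bicanonical bundle for which both cores have Maslov class zero.

\begin{thm}[Abouzaid--Smith]\label{thm:main}\mbox{}
\begin{enumerate}
\item Every closed brane in $M$ is isomorphic to a twisted complex over $T_0$ and $T_1$. Thus $\cF(M)$ embeds fully faithfully in the subcategory of $\Tw\cW(M)$ which the fibres generate.
\item If $n\geq3$, every closed graded brane in $M$ is isomorphic to a twisted complex over the objects $(Q_i,E)$, where $E$ is a local system of finite rank on $Q_i$.
\end{enumerate}
\end{thm}

Here is the idea. After an isotopy, a closed brane $L$ is a union of fibres near $Q_0\cup Q_1$. When $L$ is expanded by the Liouville flow, its Floer complexes become filtered by the values of a primitive $h$ of $\lambda|_L$. The fibres account for some subquotients of this filtration. The remaining generators lie far from the cores, and $h$ increases along them at a definite rate under wrapping. Since $h$ is bounded, they contribute nothing to the wrapped category.

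If $L$ is the graph of the differential of a Morse function on $Q_i$, the resulting twisted complex resembles a cellular chain complex. Its first differential is made of parallel transport maps. This allows us to map a local system on a core into the lowest degree part of any compact object, and the second half follows by induction.

\begin{rem}
Several ingredients are borrowed. The resolution with one cocore for each intersection with the skeleton is due to \cite{CDGG}; what we offer is a different proof for closed branes. Action filtrations produce twisted complexes from cobordisms in \cite{GPS2}, and Lemma \ref{lem:sweep} plays the role of the vanishing theorem for Lagrangians which miss the skeleton in \cite[Section 7]{CDGG}. For cotangent bundles, the local system of Floer groups with the fibres appears in \cite{FSS}, and Kragh \cite{Kragh} obtains a filtration by combining Liouville rescaling with a self-indexing Morse function. Conormals of balls are used to compare fibres in \cite{GPS3}. Decomposing an object one degree at a time is the strategy of \cite{Abouzaid,AS}.
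\end{rem}

\section{Fibres generate the closed Lagrangians}\label{sec:fibres}

Let $(M,\lambda)$ be any Liouville manifold, with Liouville field $Z$, flow $\phi^t$ and skeleton $S$. A choice of Liouville domain, with contact boundary $(V,\alpha)$, gives coordinates
\[
M\setminus S=(0,\infty)\times V,\qquad \lambda=r\alpha,\qquad r\circ\phi^t=e^tr.
\]
We put $r=0$ on $S$. The \emph{cone} over $\Lambda\subset V$ is $\bR_+\Lambda=(0,\infty)\times\Lambda$. A brane $K$ agrees at infinity with the cone over a Legendrian $\partial K$.

Call a closed brane $L$ \emph{straight} if it agrees near $S$ with a finite disjoint union $D$ of branes, each invariant under the whole Liouville flow. By shrinking the domain we arrange that $L=D$ on $\{r\leq1\}$. Let $h$ be a primitive of $\lambda|_L$. As $\lambda$ vanishes on $D$, each component of $D$ carries a single value of $h$ in the region $\{r\leq1\}$. List these values as
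\[
c_1>c_2>\dots>c_m,
\]
and let $D_j$ be the direct sum of the components with value $c_j$.

\begin{thm}\label{thm:resolution}
A straight brane $L$ is isomorphic in $H^0\Tw\cW(M)$ to a twisted complex
\[
(D_1\oplus\dots\oplus D_m,\ \delta)
\]
whose differential has components $\delta_{ij}\colon D_j\to D_i$ only for $i<j$.

Suppose also given finitely many branes $K$ such that $\bR_+\partial K$ is disjoint from $L$. Then $\delta$ can be chosen so that, for each of them, composition with $\delta_{12}$ takes the image of $HF^*(K,D_2)\to HW^*(K,D_2)$ into the image of $HF^*(K,D_1)\to HW^*(K,D_1)$.
\end{thm}

We first deduce Theorem \ref{thm:main}(1). The proof of Theorem \ref{thm:resolution} occupies Sections \ref{sec:foundations}--\ref{sec:algebra}.

\subsection{Straightening a Lagrangian in the plumbing}\label{sec:plumbing}

We use the domain of \cite[Section 4.1]{AS}, with an explicit primitive. Choose a chart on each $Q_i$ containing the closed ball of radius $3$, and let $Q_i^\circ$ be the complement of the closed ball of radius $2$. Give $Q_i^\circ$ a metric equal to $|dq|^2/|q|^2$ for $2<|q|\leq3$. The plumbing domain is the union of the unit disc bundles $D^*Q_i^\circ$ and the region
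\[
\{(q,p)\in\bR^n\times\bR^n:\ |q|\leq3,\ |p|\leq3,\ |q||p|\leq1\}.
\]
Here $(q,p)$ are cotangent coordinates for $Q_0$, and $(p,-q)$ are cotangent coordinates for $Q_1$. The cores meet at the origin $o$. Take the canonical forms on the disc bundles, and in the plumbing region put
\begin{equation}\label{eq:lambda}
\lambda=p\,dq-d\big(\chi(|p|^2-|q|^2)\,q\cdot p\big),
\end{equation}
where $\chi$ is non-decreasing, equals $0$ on $(-\infty,-1]$ and equals $1$ on $[1,\infty)$. The function $\psi=|q|^2|p|^2$ extends over the disc bundles as the squared norm, where $Z\psi=2\psi$. In the plumbing region,
\[
Z\psi=2\psi+4\chi'\,(q\cdot p)^2(|q|^2+|p|^2)\geq2\psi.
\]
So we have a Liouville domain with skeleton $Q_0\cup Q_1$, and $M$ is its completion. Any other Liouville form for this symplectic domain is joined to $\lambda$ by a linear deformation.

The manifold $M$ contains $T^*Q_i^\circ$, and each fibre $T_y$, for $y\in Q_i^\circ$, is invariant under the Liouville flow. When gradings are in use, we grade $T_y$ so that $HF^*(T_y,Q_i)$ lies in degree $0$.

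\begin{lem}\label{lem:straighten}
Let $L$ be a closed brane, with local system $E$, which misses $o$ and is transverse to the cores. After a Hamiltonian isotopy, $L$ is straight, and each original point $y\in L\cap Q_i$ contributes to $D$ one fibre over $Q_i^\circ$, tensored with $E_y$. The value of $h$ on this fibre is the original value $h(y)$. In the graded case, the fibre carries the shift $[s]$, where $s$ is the degree of $y$ in $CF^*(L,Q_i)$.
\end{lem}

\begin{proof}
If the finite set $L\cap Q_i$ is not contained in $Q_i^\circ$, move it there by an isotopy of $Q_i$ supported away from $o$. Lift this isotopy to the cotangent bundle, and cut off its Hamiltonian in a small neighbourhood of $Q_i$. The resulting flow preserves the cores. Both $\lambda$ and the Hamiltonian vanish on them, so the values of $h$ at the intersection points do not change.

In cotangent coordinates centred at an intersection point, $L$ is now a graph $\{q=\nabla g(p)\}$ with $g=O(|p|^2)$. Deform $g$ linearly to $(1-\beta(p/\epsilon))g$, where $\beta$ is a bump function equal to $1$ near $0$. For small $\epsilon$ this is an exact isotopy of embeddings, supported in a small neighbourhood of the point, after which $L$ agrees there with the fibre. Every graph in the family meets the core only at the given point, transversely, and $g(0)$ stays equal to $0$. So the degree and the value of $h$ are again unchanged. Finally, $HF^*(T_y[s],Q_i)$ lies in degree $s$, which determines the shift.
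\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Perturb the brane so that Lemma \ref{lem:straighten} applies. By Theorem \ref{thm:resolution}, it is a twisted complex of fibres. Since $Q_i^\circ$ is connected, every fibre over it is isotopic to $T_i$, and hence isomorphic to $T_i$ up to shift.
\end{proof}

\subsection{Recollections on wrapped Floer theory}\label{sec:foundations}

We use the following facts from the construction of $\cW$ in \cite[Section 3]{GPS1}. Local systems enter as usual, by weighting each polygon with parallel transport along its sides.

\smallskip
\noindent\textbf{(W1)} The group $HF^*(K,K')$ is invariant under isotopies which keep $\partial K$ and $\partial K'$ disjoint. A positive isotopy from $K$ to $K^w$ has a continuation element in $HF^0(K^w,K)$. These elements compose, and $HW^*(K,K')=\varinjlim HF^*(K^w,K')$. Wrapping by the Reeb flow is cofinal. If either brane is closed, then $HW^*=HF^*$.

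Continuation elements are invertible in $H^0\cW$. By comparing nearby branes through a common positive pushoff, one therefore associates to every isotopy an isomorphism in $H^0\cW$. It respects concatenation and depends only on the homotopy class of the isotopy.

\smallskip
\noindent\textbf{(W2)} The full subcategory of $\cW$ on a countable set of branes can be computed as follows. For each brane $X$ in the set, choose a cofinal sequence of positive isotopies
\[
X=X^{(0)}\leadsto X^{(1)}\leadsto X^{(2)}\leadsto\cdots.
\]
Say that $X^{(i)}$ has \emph{level} $i$, and require branes of distinct levels to be in general position. Let $\cO$ be the directed $A_\infty$-category on all these branes. Apart from the identities, its morphisms are the complexes $CF^*(K,K')$ with $K$ of higher level than $K'$. Its operations count holomorphic polygons with no Hamiltonian term. Then $\cW$ is the localisation of $\cO$ at the continuation elements.

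A contravariant $\cO$-module $N$ has a localisation $N\to N^\loc$, which is a $\cW$-module given by a bar construction. Localisation is an exact functor, commutes with tensoring by vector spaces, and preserves Yoneda modules. By \cite[Lemma 3.37]{GPS1}, it satisfies
\begin{equation}\label{eq:colim}
H^*N^\loc(X)=\varinjlim_i H^*N(X^{(i)}).
\end{equation}

\subsection{A choice of wrapping}

Fix a straight brane $L$. Call a closed Legendrian $\Lambda\subset V$ \emph{regular} if $\bR_+\Lambda$ is transverse to $L$, and $h$ takes none of the values $c_j$ on $\bR_+\Lambda\cap L$. Both submanifolds are tangent to $Z$ in $\{r\leq1\}$, so transversality forces their intersection to be a finite subset of $\{r>1\}$.

A \emph{rising chain} for a finite sequence $\Lambda_a,\dots,\Lambda_b$ is a choice of points
\[
y_i\in\bR_+\Lambda_i\cap L\quad(a\leq i\leq b)\qquad\text{with}\qquad h(y_a)\leq\dots\leq h(y_b).
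\]

\begin{lem}\label{lem:sweep}
Every closed Legendrian $\Lambda$ has a cofinal sequence of positive isotopies $\Lambda\leadsto\Lambda_1\leadsto\Lambda_2\leadsto\cdots$, the first arbitrarily small, such that each $\Lambda_i$ is regular and the sequence $\Lambda_1,\Lambda_2,\dots$ divides into consecutive finite blocks without rising chains.
\end{lem}

\begin{proof}
Make a small positive pushoff of $\Lambda$, and let $\Lambda^w$ be its image under the Reeb flow at time $w\geq0$. For a generic pushoff, $\bR_+\Lambda^w$ is transverse to $L$ for almost every $w$. To see this, vary the pushoff by finitely many contact vector fields spanning $TV$, and apply the theorems of Sard and Fubini. The set of such $w$ is open, because $L$ is compact.

Over an interval $I$ in this set, the intersection points form finitely many smooth paths, say $\nu$ of them. Since $\lambda$ vanishes on each cone, any such path satisfies
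\begin{equation}\label{eq:speed}
\frac{d}{dw}h(y(w))=\lambda(\dot y(w))=r(y(w))>1.
\end{equation}
In particular it meets each value $c_j$ at most once. So $\Lambda^w$ is regular for an open set of $w$ of full measure.

Now let $I$ be a compact interval of regular parameters, subdivided into steps of length at most $\eta$. Along a rising chain for the subdivision points, $h$ increases by at least $|I|-\nu\eta$. Indeed, pass from the first point of the chain to the last point which lies on the same path. By \eqref{eq:speed}, the gain in $h$ is at least the elapsed time. Take one further step, in which $h$ does not decrease, and repeat. No path is used twice, so at most $\nu$ steps are lost.

To form a block, take finitely many disjoint such intervals, of total length greater than $\max h-\min h+1$. Subdivide them so finely that the total loss is less than $1$, and list the subdivision points in increasing order. A rising chain would increase $h$ by more than $\max h-\min h$, so there is none. Start the first block near $w=0$, and each later block after the end of the preceding one. The parameters tend to infinity, so the sequence is cofinal.
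\end{proof}

\subsection{The height filtration}

For $t\in\bN$ put $L_t=\phi^t(L)$. This brane is Hamiltonian isotopic to $L$. It agrees with $D$ on $\{r\leq e^t\}$, and $e^t\,h\circ\phi^{-t}$ is a primitive of $\lambda$ on it.

Form the category $\cO$ whose objects of level $0$ are the $L_t$, the components of $D$, and the branes $K$ in Theorem \ref{thm:resolution}. Choose the wrappings at infinity by Lemma \ref{lem:sweep}. Its conclusions are open conditions on each block, so we may also achieve general position. For each of the given branes $K$, take the isotopy $K\leadsto K^{(1)}$ so small that the cones over the boundaries continue to miss $L$.

We use almost complex structures of contact type outside a compact set, which may depend on the sequence of boundary conditions. For sequences ending in a component of $D$, use the same data for all components. For sequences ending in $L_t$, use a small generic perturbation of the data for $D$. Its size is fixed in the proof of Lemma \ref{lem:inner}.

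Let $K$ be any object of positive level. Once $t$ is large enough that $K$ is conical near $\{r\geq e^t\}$, we have
\[
K\cap L_t=(K\cap D)\ \sqcup\ \phi^t(\bR_+\partial K\cap L).
\]
Call the two kinds of point \emph{inner} and \emph{outer}. This formula identifies the sets $K\cap L_t$ for all large $t$, and the \emph{height}
\[
\hgt(y)=h(\phi^{-t}y)
\]
does not depend on $t$. The inner points on $D_j$ have height $c_j$. By regularity, no outer point has any of these heights.

Fix objects $K_0,\dots,K_d$ of decreasing positive levels. Consider a holomorphic polygon with boundary on $K_0,\dots,K_d,L_t$, with last input $y\in K_d\cap L_t$ and output $y'\in K_0\cap L_t$. The primitives on the $K_i$ are bounded, so Stokes' theorem shows that its area is
\[
e^t\big(\hgt(y')-\hgt(y)\big)+O(1).
\]
Only finitely many heights occur. For all large $t$ we therefore have
\begin{equation}\label{eq:monotone}
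\hgt(y')\geq\hgt(y).
\end{equation}

How large $t$ must be depends on the $K_i$. To treat all of $\cO$ at once we pass to germs at $t=\infty$, a device familiar from ultraproducts. Put
\[
R=\prod_t k\Big/\bigoplus_t k,\qquad
Y(K)=\prod_t CF^*(K,L_t)\Big/\bigoplus_t CF^*(K,L_t)
\]
for $K$ of positive level, and $Y(K)=0$ at level $0$. Then $R$ is a commutative $k$-algebra and $Y$ is an $R$-linear $\cO$-module. By \eqref{eq:monotone}, the points of height $\geq c$ span a submodule $Y^{\geq c}$, and those of height $>c$ span a submodule $Y^{>c}$. Setting $c_0=\infty$ and $c_{m+1}=-\infty$, we obtain a filtration
\begin{equation}\label{eq:filtration}
0=Y^{\geq c_0}\subset Y^{>c_1}\subset Y^{\geq c_1}\subset Y^{>c_2}\subset\dots\subset Y^{\geq c_m}\subset Y^{>c_{m+1}}=Y.
\end{equation}
The next three lemmas identify the localisations of $Y$ and of the subquotients. We write $X\otimes R$ for the Yoneda module of an object $X$ of $\cW$, tensored with $R$.

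\begin{lem}\label{lem:total}
$Y^\loc$ is quasi-isomorphic to $L\otimes R$.
\end{lem}

\begin{proof}
Choose cocycles in $CF^0(L^{(1)},L_t)$ which represent isomorphisms. Their germ is a cocycle in $Y(L^{(1)})$, and so defines an $R$-linear module map $\cO(-,L^{(1)})\otimes R\to Y$. On an object of level at least $2$, this map is the germ of a sequence of quasi-isomorphisms. Taking germs is exact, so \eqref{eq:colim} gives the result.
\end{proof}

\begin{lem}\label{lem:outer}
For $0\leq j\leq m$, the localisation of $Y^{>c_{j+1}}/Y^{\geq c_j}$ is acyclic.
\end{lem}

\begin{proof}
This module is spanned by outer points. By \eqref{eq:monotone}, multiplication by a continuation cocycle does not decrease height. Compose these maps along one block of Lemma \ref{lem:sweep}. Each matrix entry of the composite is a sum over rising chains, so the composite is zero. The direct limit \eqref{eq:colim} therefore vanishes.
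\end{proof}

\begin{lem}\label{lem:inner}
For $1\leq j\leq m$, the localisation of $Y^{\geq c_j}/Y^{>c_j}$ is quasi-isomorphic to $D_j\otimes R$.
\end{lem}

\begin{proof}
On an object $K$ of positive level, the quotient is $CF^*(K,D_j)\otimes R$ as an $R$-module. We show that its operations are those of $\cO(-,D_j)\otimes R$; this suffices by \eqref{eq:colim}. The argument adapts the integrated maximum principle of \cite[Lemma 7.2]{ASeidel}.

Fix $K_0,\dots,K_d$, and use at first the unperturbed data, namely those for $D$. Choose $\rho_0$ so that, on $\{r\geq\rho_0\}$, the $K_i$ and $D$ are conical and pairwise disjoint, and the almost complex structures satisfy $dr\circ J=-\lambda$. Let $e^t>\rho_0$. Let $u$ be a polygon whose side on $L_t$ joins two points of height $c_j$. The integral of $\lambda$ along this side is $e^t(c_j-c_j)=0$.

For generic $\rho\in(\rho_0,e^t)$, put $\Sigma=u^{-1}\{r\geq\rho\}$. The form $\lambda$ vanishes on $L_t\cap\{r\leq\rho\}$. Its integral over the part of $\partial\Sigma$ on $L_t$ is thus its integral over the whole side, which is zero. It also vanishes on the parts of $\partial\Sigma$ on the $K_i$. Along the remaining boundary, where $r=\rho$, rotation by a right angle takes a positively oriented tangent vector $\zeta$ to an inward one, so
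\[
\lambda(du\,\zeta)=-dr(J\,du\,\zeta)\leq0.
\]
By Stokes' theorem, $u|_\Sigma$ has non-positive area. Hence $\Sigma$ is empty, and $u$ stays in $\{r\leq\rho_0\}$, where $L_t=D$.

The same argument confines the polygons with a side on $D_j$, so the two sets of polygons coincide. For large $t$ this also holds for broken polygons, since \eqref{eq:monotone} forces every intermediate corner on $L_t$ to have height $c_j$. These moduli spaces are regular, so their weighted counts survive small perturbations of the data. Enumerate the countably many sequences $K_0,\dots,K_d$, and take the perturbation for $L_t$ so small that it preserves the counts for those of the first $t$ sequences to which the argument applies. For each sequence, the counts for $L_t$ and $D_j$ then agree for all large $t$.
\end{proof}

\subsection{From the filtration to a twisted complex}\label{sec:algebra}

\begin{proof}[Proof of Theorem \ref{thm:resolution}]
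Localise \eqref{eq:filtration}. We construct twisted complexes $C_j$ over $\cW\otimes R$, with terms $D_1,\dots,D_j$, and quasi-isomorphisms from their Yoneda modules to $(Y^{\geq c_j})^\loc$. Start with $C_0=0$. By Lemma \ref{lem:outer}, the map $C_{j-1}\to(Y^{>c_j})^\loc$ is also a quasi-isomorphism. By Lemma \ref{lem:inner}, the connecting homomorphism for the localisation of
\begin{equation}\label{eq:ses}
0\to Y^{>c_j}\to Y^{\geq c_j}\to Y^{\geq c_j}/Y^{>c_j}\to0
\end{equation}
takes the identity of $D_j$ to a class in $H^1\hom(D_j,C_{j-1})$. Attach $D_j$ to $C_{j-1}$ by a representative of this class. The Yoneda lemma extends our map over the resulting complex $C_j$, and the extension is a quasi-isomorphism by the five lemma. Lemma \ref{lem:total} and the Yoneda lemma now give an isomorphism $C_m\cong L$ in $H^0\Tw(\cW\otimes R)$.

Let $K$ be one of the branes in the statement. Then $K^{(1)}$ has no outer points, so
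\[
Y^{>c_2}(K^{(1)})=Y^{\geq c_1}(K^{(1)})=CF^*(K^{(1)},D_1)\otimes R.
\]
Moreover $HF^*(K^{(1)},D_j)=HF^*(K,D_j)$, because the isotopy does not cross $\partial D$ at infinity. For $j=2$, the connecting homomorphism of \eqref{eq:ses} is therefore a map
\[
HF^*(K,D_2)\otimes R\to HF^{*+1}(K,D_1)\otimes R.
\]
After localisation, the connecting homomorphism is composition with $\delta_{12}$. Naturality proves the second assertion over $R$.

It remains to return to $k$. Our conclusions are witnessed by finitely many elements of spaces of the form $U\otimes R$, with $U$ a $k$-vector space. These are the differential $\delta$, morphisms in both directions between $C_m$ and $L$, and homotopies from their composites to the identities. For each $K$ and each element $a$ of a basis of $HF^*(K,D_2)$, we also include a preimage of $\delta_{12}a$ in $HF^*(K,D_1)\otimes R$. These elements satisfy finitely many polynomial equations over $k$. Represent their coefficients by sequences. The equations hold for all large $t$, and evaluation at one such $t$ proves the theorem.
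\end{proof}

\section{Generation by the cores}\label{sec:cores}

We return to the plumbing, assume that $n\geq3$, and work with graded branes. Let $d_i$ be the degree of the generator of $HF^*(Q_i,Q_{1-i})$. Poincar\'e duality gives $d_0+d_1=n$, so we can grade the cores to have
\begin{equation}\label{eq:degrees}
d_0=2,\qquad d_1=n-2\geq1.
\end{equation}
Theorem \ref{thm:main}(2) is a special case of the following result.

\begin{prop}\label{prop:cores}
The objects $(Q_i,E)$, with $E$ of finite rank, generate $\Tw\cF(M)$.
\end{prop}

For each $y\in Q_i^\circ$ choose a generator $\eta_y$ of the line $HW^0(T_y,Q_i)$. A path $\gamma$ from $y$ to $y'$ in $Q_i^\circ$ gives an isotopy of fibres, and hence an isomorphism $\tau_\gamma\colon T_y\to T_{y'}$. We rescale it so that $\eta_{y'}\tau_\gamma=\eta_y$, which removes any sign ambiguity coming from brane structures. By (W1), these isomorphisms respect homotopy and concatenation of paths.

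For $X\in\Tw\cF(M)$, the finite-dimensional spaces $HW^0(T_y,X)$ thus form a local system $\cH_i(X)$ on $Q_i^\circ$, which is functorial in $X$. Since $n\geq3$ we have $\pi_1(Q_i^\circ)=\pi_1(Q_i)$, and we regard $\cH_i(X)$ as a local system on $Q_i$. We need two lemmas, which are proved in Sections \ref{sec:balls} and \ref{sec:morse}.

\begin{lem}\label{lem:monodromy}
$\cH_i(Q_i,E)\cong E$.
\end{lem}

\begin{lem}\label{lem:presentation}
Let $E$ be a local system of finite rank on $Q_i$. There is a morphism
\[
\delta\colon\bigoplus_x T_x\otimes E_x\longrightarrow\bigoplus_v T_v\otimes E_v,
\]
where $x$ and $v$ range over finite subsets of $Q_i^\circ$, and an exact triangle
\[
\Cone(\delta)\to(Q_i,E)\to P\to\Cone(\delta)[1],
\]
with the following properties.
\begin{enumerate}
\item Each component of $\delta$ is of the form $\tau_\gamma\otimes m_{vx}$, for a path $\gamma$ from $x$ to $v$ and a linear map $m_{vx}\colon E_x\to E_v$.
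\item $P$ is an iterated extension of copies of $T_{1-i}[d_i]$ and of $T_i[s]$ with $s\geq2$.
\end{enumerate}
\end{lem}

We shall not need to know the maps $m_{vx}$.

\begin{proof}[Proof of Proposition \ref{prop:cores}]
Let $X\in\Tw\cF(M)$. We induct on the total dimension of $HW^*(T_0\oplus T_1,X)$, which is finite. By Theorem \ref{thm:main}(1), $X$ is a twisted complex of fibres. If the dimension is zero, then $HW^*(X,X)=0$, and so $X=0$.

Otherwise, shift $X$ so that the lowest degree of $HW^*(T_0\oplus T_1,X)$ is $0$. Put $i=0$ if $HW^0(T_0,X)\neq0$, and $i=1$ if not. In either case $\cH_i(X)\neq0$, and \eqref{eq:degrees} gives
\begin{equation}\label{eq:vanishing}
HW^{1-d_i}(T_{1-i},X)=0,\qquad HW^{1-s}(T_i,X)=0\quad(s\geq2).
\end{equation}
Choose an irreducible local subsystem $E\subset\cH_i(X)$. Lemma \ref{lem:monodromy} provides an injection of local systems $\theta\colon\cH_i(Q_i,E)\to\cH_i(X)$.

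Apply Lemma \ref{lem:presentation} to $E$, and consider the resulting morphism
\[
\iota\colon\bigoplus_vT_v\otimes E_v\to(Q_i,E),
\]
which satisfies $\iota\delta=0$. Its cone is an extension of objects $T_{1-i}[d_i]$ and $T_i[s]$ with $s\geq1$. None of these has a non-zero morphism of degree $0$ to $(Q_i,E)$. The identity of $(Q_i,E)$ therefore does not factor through the cone, so $\iota\neq0$.

Regard the components of $\iota$ as linear maps $\iota_v\colon E_v\to\cH_i(Q_i,E)_v$. The maps $\theta\iota_v$ then define a non-zero morphism $\varphi\colon\bigoplus_vT_v\otimes E_v\to X$. Since $\theta$ commutes with parallel transport, Lemma \ref{lem:presentation}(1) gives
\[
(\varphi\delta)_x=\sum_v\tau_\gamma^*\,\theta\,\iota_v\,m_{vx}
=\theta\sum_v\tau_\gamma^*\,\iota_v\,m_{vx}
=\theta\,(\iota\delta)_x=0.
\]
So $\varphi$ extends over $\Cone(\delta)$. The obstruction to extending it over $(Q_i,E)$ lies in $HW^1(P,X)$, which vanishes by \eqref{eq:vanishing}. We obtain a morphism
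\[
\Phi\colon(Q_i,E)\to X\qquad\text{with}\qquad\Phi\iota=\varphi\neq0.
\]
The map of local systems $\cH_i(\Phi)$ is thus non-zero, and it is injective because $E$ is irreducible. Now $HW^*(T_0\oplus T_1,(Q_i,E))$ is just one stalk of $\cH_i(Q_i,E)$. Hence $\Phi$ is injective on $HW^*(T_0\oplus T_1,-)$, and passing from $X$ to $\Cone(\Phi)$ lowers the total dimension by the rank of $E$. By induction the cores with local systems generate $\Cone(\Phi)$, and so they generate $X$.
\end{proof}

\subsection{Comparing the fibres over a ball}\label{sec:balls}

Let $B\subset Q_i^\circ$ be a smooth closed ball, identified with the unit ball of $\bR^n$. Choose a smooth convex radial function $g(p)$ which equals $|p|$ for $|p|\geq1$ and has positive definite Hessian for $|p|<1$. Then $\nabla g$ restricts to a diffeomorphism of the open unit ball. Put
\[
K_B=\{q=\nabla g(p)\}\subset T^*B.
\]
The cone $\bR_+\partial K_B$ consists of the outward conormals to $\partial B$. For $y$ in the interior of $B$, the Lagrangians
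\begin{equation}\label{eq:family}
\{q=(1-s)y+s\nabla g(p)\},\qquad0\leq s\leq1,
\end{equation}
form an isotopy from $T_y$ to $K_B$, along which we transport the brane structure. The isotopy is positive, since $\lambda(\partial_s)=|p|-p\cdot y>0$ at infinity. Let $\kappa_y\in HF^0(K_B,T_y)$ be its continuation element. It has two properties.
\begin{enumerate}
\item[(a)] The element $\kappa_y$ spans $HF^*(K_B,T_y)$. Indeed, $K_B$ meets $T_y$ transversely in one point, and $\kappa_y$ becomes an isomorphism between non-zero objects of $\cW(M)$.
\item[(b)] If $\gamma$ is a path from $y$ to $y'$ in the interior of $B$, then $\kappa_{y'}\kappa_y^{-1}$ is a scalar multiple of $\tau_\gamma$. This follows from (W1), on letting $y$ vary along $\gamma$ in \eqref{eq:family}.
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{lem:monodromy}]
The generator $\eta_y$ identifies $HW^0(T_y,(Q_i,E))$ with $E_y$. It suffices to compare parallel transport within a ball $B$. By (b), this is computed by triangles with one side on $Q_i$ and the other two in $T^*B$. The projection $T^*Q_i^\circ\to Q_i^\circ$ extends to a retraction $M\to Q_i$. Applying it to a triangle shows that the side on $Q_i$ is homotopic, relative to its ends, to a path in $B$. If we trivialise $E$ over $B$, the map induced by $\tau_\gamma$ is therefore the map for the trivial local system, tensored with the identity. By the normalisation of $\tau_\gamma$, this is the identity.
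\end{proof}

\subsection{The resolution of a core}\label{sec:morse}

\begin{proof}[Proof of Lemma \ref{lem:presentation}]
Choose a self-indexing Morse function $f$ on $Q_i$, with gradient-like field $\xi$, such that the two descending trajectories from each critical point $x$ of index $1$ end at distinct minima. The handle decomposition associated to a smooth triangulation provides one. The closure of these two trajectories is an embedded arc. Small $0$-handles about its ends, joined by a thin $1$-handle, form a smooth closed ball $B_x\subset\{f<3/2\}$ along whose boundary $\xi$ points outwards. After a diffeomorphism of $Q_i$, we may assume that the ball $Q_i\setminus Q_i^\circ$ lies in $\{f>3/2\}$ and contains no critical point.

A neighbourhood of $Q_i$ in $M$ is a neighbourhood of the zero section of $T^*Q_i$, in which $Q_{1-i}$ is the fibre over $o$. For small $\epsilon>0$, let $L$ be the graph of $-\epsilon\,df$, with local system $E$. This brane is isomorphic to $(Q_i,E)$. It meets $Q_i$ at the critical points of $f$, whose degrees in $CF^*(L,Q_i)$ are their Morse indices. It meets $Q_{1-i}$ in one point, which lies over $o$ and has degree $d_i$. By \eqref{eq:lambda}, $\lambda$ differs from the canonical form by the differential of a function vanishing on both cores. So we may take $h=-\epsilon f$ at all of these points.

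Straighten $L$ by Lemma \ref{lem:straighten}. The two largest values $c_1$ and $c_2$ occur at the minima $v$ and at the points $x$ of index $1$, respectively. Thus
\[
D_1=\bigoplus_vT_v\otimes E_v,\qquad D_2=\bigoplus_xT_x[1]\otimes E_x.
\]
The other $D_j$ are isomorphic to sums of copies of $T_{1-i}[d_i]$ and of $T_i[s]$ with $s\geq2$. Theorem \ref{thm:resolution} gives the exact triangle, with $\delta=\delta_{12}$ and with $P$ the quotient of the twisted complex by its first two terms. This proves (2).

For (1), note that the outward conormals to $\partial B_x$ are positive on $\xi$, whereas $-\epsilon\,df$ is negative on $\xi$. Within $T^*Q_i^\circ$, straightening changed $L$ only near the critical points. The cone $\bR_+\partial K_{B_x}$ is therefore disjoint from $L$, and we may use the second assertion of Theorem \ref{thm:resolution} for the branes $K_{B_x}$. If $v\notin B_x$, then $T_v$ is disjoint from $K_{B_x}$. By (a), it follows that
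\[
\delta(\kappa_x\otimes e)=\sum_{v\in B_x}\kappa_v\otimes m_{vx}(e),\qquad e\in E_x,
\]
for some linear maps $m_{vx}$. The non-zero components of $\delta$ are thus of the form $\kappa_v\kappa_x^{-1}\otimes m_{vx}$, and (b) completes the proof.
\end{proof}

\end{document}
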